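\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\af}{\mathfrak a}
\newcommand{\tf}{\mathfrak t}
\newcommand{\kf}{\mathfrak k}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\bs}{\backslash}
\newcommand{\bK}{\mathbf K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{The principal unipotent term of the trace formula and its stabilisation}
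\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoffmann expressed the contribution of the principal unipotent class to the Arthur-Selberg trace formula by a zeta integral, subject to convergence hypotheses. We remove the hypotheses and, for every quasi-split group over a number field, compute Arthur's global coefficients for this class and stabilise them. The outcome is a closed formula for the principal unipotent coefficient of the stable trace formula. It is a polynomial in logarithmic derivatives of certain Artin $L$-functions at $s=1$, which we determine for all types of groups. The proof localises Chern classes on a toric variety attached to the dual group and does not use the fundamental lemma.
\medskip

\noindent MSC-class: 11F72 (Primary) 22E55, 11S90, 14M25 (Secondary)
\end{abstract}

\section*{Introduction}

Each term on the geometric side of Arthur's trace formula is the product of a weighted orbital integral and a global coefficient. The coefficients are produced by a recursion over Levi subgroups \cite{A-unip}, \cite{A-mix}, which says little about their values unless the conjugacy class is semisimple. The coefficients of the stable trace formula \cite{A-st}, \cite{MW} are obtained from these by a second recursion, this time over endoscopic groups. Their existence is part of the general stabilisation, which rests on the weighted fundamental lemma (see \cite{HD} for its last cases) and provides no formula for them.

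Hoffmann~\cite{Ho} proposed to evaluate the geometric terms by means of zeta integrals of prehomogeneous vector spaces, and he carried this out for the principal unipotent class under a conjecture and several hypotheses. The conjecture was proved by Chaudouard~\cite{Ch1} and by Finis and Lapid~\cite{FL}. The comparison with Arthur's coefficients and the stabilisation were left open in~\cite{Ho}. Explicit coefficients are known for groups of small rank, see \cite{LL}, where $\mathrm{SL}_2$ is also stabilised, and~\cite{HW}. For $\mathrm{GL}_n$, Chaudouard computed them for the principal class in~\cite{Ch1} and recently for all classes in~\cite{Ch2}, where they appear as sums over hypertrees. That group has no proper elliptic endoscopic groups.

We solve both recursions for the principal class of an arbitrary quasi-split group $G$ over a number field~$F$. To describe the result, fix a finite set $S$ of places containing the archimedean, dyadic and ramified ones. If $\rho$ is an Artin representation containing the trivial one $m$ times, write
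\[
s^mL^S(1+s,\rho)=L_*(\rho)\exp\sum_{k\ge1}\ell_k(\rho)\frac{s^k}{k!}.
\]
Let $D$ be a minimal Levi subgroup, $W$ the relative Weyl group, $\tau(G)$ the Tamagawa number and $r(M)$ the semisimple $F$-rank of a group~$M$. We show that the coefficient of the stable principal unipotent orbital integral is
\begin{equation}\label{b}
b^G(S)=\frac{\tau(G)}{|W|}\sum_{\{M_1,\dots,M_j\}}\ \prod_{i=1}^j\ell_{r(M_i)}(\xi_{M_i}),
\end{equation}
where the sum extends over all sets of Levi subgroups $M_i\supsetneq D$ such that $\af_D^G=\bigoplus_i\af_D^{M_i}$. Here $\xi_M$ is an Artin representation depending only on the adjoint group of~$M$. It is zero unless that group is $F$-simple, and restriction of scalars corresponds to induction. For absolutely simple groups it is given by the following table.
\[
\begin{array}{l|l@{\qquad}l|l}
A_n&1&{}^2A_{2n-1}&2^{n-2}\bigl(n+1+(n-1)\eta\bigr)\\
B_n,\ C_n&2^{n-2}(n+1)&{}^2A_{2n}&2^{n-2}\bigl(n+1+(n+3)\eta\bigr)\\
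D_n&2^{n-2}(n-3)+1&{}^2D_{n+1}&2^{n-2}(n+1)+\eta\\
G_2&10&{}^3D_4,\ {}^6D_4&10+3\eta\\
F_4&250&{}^2E_6&250+59\eta\\
E_6&308\\
E_7&10464\\
E_8&2077263
\end{array}
\]
Integers stand for multiples of the trivial representation, and $1+\eta=\Ind_E^F1$ for the quadratic or cubic field $E$ attached to the outer form. In type $A_n$, the sum \eqref{b} is Chaudouard's sum over hypertrees for the principal class.

Our results are the following. Theorem~\ref{zeta} is an unconditional form of Hoffmann's formula, valid for every reductive group. Theorem~\ref{coeff} expresses Arthur's coefficients for quasi-split groups by Hecke $L$-functions. The main result, Theorem~\ref{stab}, is their endoscopic expansion in terms of the numbers~\eqref{b}, and Theorem~\ref{table} establishes the table. Quasi-split groups are the only ones that have regular unipotent rational elements, and the only ones to which stable coefficients are attached. We do not obtain a formula for the non-principal classes.

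The idea of the stabilisation is to read Arthur's coefficient as a characteristic number of a vector bundle on a toric variety. The differential of the Steinberg map of the dual group trivialises this bundle away from the kernels of the roots. The characteristic number therefore concentrates at finitely many points, and these points are the elliptic endoscopic data. Toric varieties were used to describe weight factors by Kottwitz~\cite{Ko2}, and the simplest instance of our localisation is an identity of De~Concini and Procesi~\cite{DP}.

\section{Prerequisites}

Throughout, $G$ is a connected reductive group over a number field $F$ with adele ring $\A$ and absolute Galois group~$\Gamma$. Parabolic and Levi subgroups are defined over $F$ unless another field is named. Unexplained notation is that of~\cite{A-inv}.

\subsection{Volumes of polytopes}

Fix a minimal parabolic subgroup $Q=DU$ with Levi component $D$ and a maximal compact subgroup $\bK$ of $G(\A)$ in good position. Let $\af=\af_D^G$, let $\Delta$ be the set of simple relative roots and $\cL$ the set of Levi subgroups containing~$D$. We write $H'\le H$ if $H-H'$ is a combination of simple coroots with non-negative real coefficients. The integrals of $e^{-\langle\lambda,H\rangle}$ over the cone $H\ge0$ and over the dominant cone are denoted by $\theta(\lambda)^{-1}$ and~$\hat\theta(\lambda)^{-1}$.

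For $H\in\af$, the functions $e^{\langle w\lambda,H\rangle}$, indexed by the parabolics $w^{-1}Qw$ with $w\in W$, form a $(G,D)$-family. For $M\in\cL$, let $\Omega_M(H)$ be the number attached to the derived $(G,M)$-family. It is a polynomial in $H$ depending only on the $W$-orbit of~$M$. We abbreviate $\Omega_D$ to $\Omega$ and write $\Omega^M$ for its analogue in the group~$M$. For dominant~$H$, the number $\Omega(H)$ is the volume of the convex hull of $WH$, that is,
\begin{equation}\label{cube}
\Omega(H)=|W|\vol\{H'\in\af\mid H'\text{ dominant},\ H'\le H\}.
\end{equation}
A function $p$ holomorphic near $0\in\af_\C^*$ defines an operator $p(\partial)$ on polynomials such that $e^{\langle\lambda,H'\rangle}$ gives translation by~$H'$. We have
\begin{equation}\label{pd}
(p(\partial)\Omega)(H)=\lim_{\lambda\to0}\sum_{w\in W}p(w\lambda)e^{\langle w\lambda,H\rangle}\theta(w\lambda)^{-1}.
\end{equation}

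\begin{lemma}\label{split}
Suppose that there is a $W$-invariant function $M\mapsto p^M$ on $\cL$ such that $p^M=(p(\partial)\Omega^M)(0)$ for all standard~$M$. Then $p(\partial)\Omega=\sum_{M\in\cL}p^M\Omega_M$.
\end{lemma}
\begin{proof}
The functions $p(w\lambda)$ form a $(G,D)$-family~$c$. If $P$ is standard with Levi component $M$, then \eqref{pd} for $M$ gives $c_D^{w^{-1}Pw}=p^M=p^{w^{-1}Mw}$. This depends only on the Levi component of $w^{-1}Pw$, so the product formula \cite[Corollary~6.5]{A-inv} applies to the right-hand side of~\eqref{pd}.
\end{proof}

\subsection{Unipotent terms}

Unipotent groups carry Tamagawa measures. We write the Haar measure on $G(\A)^1$ as $dx=\delta_U(l)^{-1}du\,dl\,dk$ with $l\in D(\A)\cap G(\A)^1$, and we let $\vol_D$ be the volume of $D(F)\bs D(\A)^1$ for the measure $dl/dH$. The Levi subgroups are given the compatible measures of~\cite{A-unip}.

The principal class $C$ is the geometric conjugacy class meeting $U$ in a dense set. Let $F(x,T)$ be Arthur's characteristic function of the truncated quotient, and let $T_0$ be the point with $H_Q(\dot w)=T_0-wT_0$ for rational representatives $\dot w$ of all $w\in W$.

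\begin{theorem}\label{arthur}
For $f\in C_c^\infty(G(\A)^1)$ there is a polynomial $J^T(f)$ in $T\in\af$ such that
\[
J^T(f)-\int_{G(F)\bs G(\A)^1}F(x,T)\sum_{\gamma\in C(F)}f(x^{-1}\gamma x)\,dx
\]
tends to zero as $T\to\infty$ along any ray in the open positive chamber.
\end{theorem}
This is due to Arthur \cite[Theorem~4.2]{A-unip}. By \cite{Ch1} and \cite{FL}, $J^T(f)$ is the contribution of $C$ as defined in~\cite{Ho}.

\subsection{Quasi-split groups}\label{qs}

Except in section~\ref{secz}, we assume from now on that $G$ is quasi-split and equipped with a pinning over~$F$. Let $\Phi$ be the set of absolute roots of the torus $D$, let $\cW$ be its Weyl group and $\omega_1,\dots,\omega_n$ the absolute fundamental coweights. We regard each $\alpha\in\Delta$ as a $\Gamma$-orbit of indices, denote by $F_\alpha$ the field of definition of one of them and by $\omega_\alpha\in\af$ the average of the $\omega_i$ with $i\in\alpha$. The adjoint torus is $\bar D=\prod_\alpha\Res_{F_\alpha/F}\mathbb G_m$, and its logarithm map is $H(x)=\sum_\alpha\log|x_\alpha|\,\omega_\alpha$. An element $u\in U$ is principal if and only if its coordinates for the absolute simple roots are non-zero. These coordinates then define an element $\bar u\in\bar D$.

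The finite set $S$ contains the archimedean and dyadic places and those where $G$ ramifies. Outside $S$ we take for $\bK$ the hyperspecial subgroups defined by the pinning and give measure one to their intersections with $G$, $U$ and~$D$. Functions on $G(F_S)$ are extended by the characteristic function of~$\bK^S$.

Let $\fX^G$ be the finite group of characters $\chi=(\chi_\alpha)$ of $\bar D(F)\bs\bar D(\A)$ which are unramified outside $S$ and trivial on the image of~$D(\A)$. Each of them gives an invariant distribution
\[
I_\chi^G(f)=\int_{\bK_S}\int_{U(F_S)}f(k^{-1}uk)\chi(\bar u)\,du\,dk,
\]
and $I_1^G$ is the stable principal unipotent orbital integral. Pull-back embeds $\fX^M$ into $\fX^G$ for $M\in\cL$. If $M$ is standard, the image consists of the $\chi$ with $\chi_\alpha=1$ for all $\alpha\notin\Delta^M$.

We collect Arthur's coefficients of the principal elements $u$ in the distribution $A^G=\sum_ua^G(S,u)J_G(u,\cdot)$. Only principal classes induce to~$C$, so Corollary~8.4 of \cite{A-unip} reads
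\begin{equation}\label{fine}
J^{T_0}(f)=\sum_{M\in\cL}\frac{|W^M|}{|W|}J_M(A^M,f),
\end{equation}
where $J_M$ is extended linearly in its first argument. This identity determines $A^G$ recursively. We normalise the weighted orbital integrals as in \cite[II.1.4--1.5]{MW}. This is the slight modification of Arthur's definition, compatible with induction and extension of the base field, that is used in the stabilisation.

\begin{theorem}\label{woi}
Let $P_1=MN_1$ be a standard parabolic and $\chi\in\fX^M$. Then
\[
J_M(I_\chi^M,f)=\int_{\bK_S}\int_{U(F_S)}f(k^{-1}uk)\chi(\bar u)\,\mathsf w_M(u)\,du\,dk,
\]
where $\mathsf w_M(u)$ is the number attached to the $(G,M)$-family
\[
\mathsf w_P(\lambda,u)=\lim_{a\to1}e^{-\langle\lambda,H_P(n_1)\rangle}\prod_\beta|\beta(a)-\beta(a)^{-1}|_S^{-\langle\lambda,\check\beta\rangle}.
\]
Here $a\in A_M(F_S)$ is in general position, $n_1\in N_1(F_S)$ is defined by $n_1aun_1^{-1}\in M$, and $\beta$ runs over the absolute roots that occur in $N_1$ but not in~$P$.
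\end{theorem}
The integral formula is proved in \cite[\S\S5--6]{A-loc}. The exponents are given by \cite[II.1.4, (1) and (4)]{MW}, as the principal class is induced from a torus. The existence of the limit will be seen again in Lemma~\ref{weight}.

\subsection{Endoscopy}\label{endo}

Let $\T$ be the complex torus with character group $\bigoplus\mathbb Z\omega_i$. It is a maximal torus of $\hat G_{\rm sc}$, whose centre we call~$\cZ$, and its Lie algebra $\tf$ is spanned by~$\Phi$. Let $y_i$ be the sum of the characters in the orbit $\cW\omega_i$. For $x\in\T$, put
\[
\Phi_x=\{\beta\in\Phi\mid\check\beta(x)=1\},\qquad\kf_x=\operatorname{span}\Phi_x\subset\tf.
\]
It is classical that $\pi=(y_1,\dots,y_n):\T\to\C^n$ is the quotient by $\cW$ and that the stabiliser $\cW_x$ is the Weyl group of~$\Phi_x$. Near $x$, the map $\pi$ is thus analytically isomorphic to $\tf\to\tf/\cW_x$, and the kernel of $d\pi_x$ is~$\kf_x$.

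A cocycle $z:\Gamma\to\cZ$ defines a character $\chi$ of $\bar D(F)\bs\bar D(\A)$, where $\chi_\alpha$ corresponds by class field theory to $\omega_i\circ z$ on the stabiliser of $i\in\alpha$. The tori $\T$ and $\T/\cZ$ are induced. Hence the Langlands correspondence for tori identifies $\fX^G$ with the group of those classes in $H^1(\Gamma,\cZ)$ which are unramified outside $S$ and locally trivial in~$H^1(\Gamma,Z(\hat G))$.

An endoscopic datum $G'$ in the sense of \cite[\S7]{Ko1} can be given by a point $x\in\T$, taken modulo~$\cZ$, and elements $w_\sigma\in\cW$, taken modulo~$\cW_x$, such that $z_\sigma=x/w_\sigma\sigma(x)$ is a cocycle in $\cZ$ that is locally trivial in~$Z(\hat G)$. Isomorphisms are induced by~$\cW$, and $\Out G'$ is the stabiliser of the datum modulo~$\cW_x$. The quasi-split group $G'$ has the root system~$\Phi_x$. We only consider data unramified outside~$S$. Then $z$ defines a character $\chi\in\fX^G$, the \emph{invariant} of~$G'$. For elliptic $G'$, one puts
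\[
\iota(G,G')=\tau(G)\tau(G')^{-1}|\Out G'|^{-1}.
\]
Whenever endoscopy is involved, the groups $G$, $G'$ and their minimal Levi subgroups $D$, $D'$ carry Tamagawa measures, which determines~$dk$. We write $L_*(D)$ for $L_*(X^*(D)\otimes\C)$.

\begin{theorem}\label{LS}
Let $G'$ have the invariant $\chi$, and let $f'$ be a transfer of $f\in C_c^\infty(G(F_S))$ for the transfer factors $\Delta_0$ defined by the pinning. Then
\[
L_*(D')^{-1}I_1^{G'}(f')=L_*(D)^{-1}I_{\chi^e}^G(f),
\]
where the sign $e=\pm1$ depends only on conventions.
\end{theorem}
This is the product over $S$ of the local identities in Theorem~5.5.A of Langlands and Shelstad~\cite{LS}. Their factor $\Delta(u)$ is the local component of $\chi(\bar u)^e$, up to a constant whose product over $S$ is one. They measure all maximal tori compatibly, say by the wedge product of the logarithmic differentials of a basis of characters. Our measure on $D(F_S)$ is $L_*(D)^{-1}$ times that one, which accounts for the constants. As usual, $f'$ may live on a central extension of~$G'$, to which unipotent elements lift uniquely.

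\subsection{Translated subtori}

Consider a smooth projective toric variety. We call a translate $Y$ of a subtorus \emph{adapted} if the real span of the cocharacters of that subtorus is a union of cones of the fan. Then its closure $\bar Y$ is a smooth toric variety, and each torus orbit meets $\bar Y$ properly or not at all \cite[\S3]{DG}.

\begin{lemma}\label{tori}
Let $Y_1$ and $Y_2$ be adapted. If their directions span the Lie algebra of the torus, the restriction of the class $[\bar Y_2]$ to $\bar Y_1$ is $\sum[\bar Y]$, where $Y$ runs over the components of $Y_1\cap Y_2$. Otherwise it is zero.
\end{lemma}
\begin{proof}
Translation does not change cohomology classes. By Kleiman's transversality theorem on each orbit, for general $t$ the boundary part of $\bar Y_1\cap t\bar Y_2$ has less than the expected dimension. In the first case, $Y_1\cap tY_2$ is a transverse intersection and a translate of $Y_1\cap Y_2$ within~$Y_1$. In the second case it is empty.
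\end{proof}

\section{The principal unipotent contribution}

\subsection{Reduction to a zeta integral}\label{secz}

In this subsection $G$ is arbitrary. Let $U''\subset U$ be the subgroup belonging to the non-simple relative roots and $V=U/U''=\bigoplus_{\alpha\in\Delta}V_\alpha$. Let $V^\circ$ be the set of rational vectors all of whose components are non-zero. Following \cite{Ho}, put
\begin{gather*}
f_V(\nu)=\int_\bK\int_{U''(\A)}f(k^{-1}\nu u''k)\,du''\,dk,\\
Z(f,\lambda)=\int_{D(F)\bs D(\A)\cap G(\A)^1}e^{-\langle\lambda,H_D(l)\rangle}\delta_V(l)^{-1}\sum_{\nu\in V^\circ}f_V(l^{-1}\nu l)\,dl.
\end{gather*}

\begin{theorem}\label{zeta}
The function $\tilde Z(f,\lambda)=\hat\theta(\lambda)Z(f,\lambda)$ extends holomorphically to a neighbourhood of $\lambda=0$, and
\[
J^T(f)=|W|^{-1}\bigl(\tilde Z(f,\partial)\Omega\bigr)(T).
\]
\end{theorem}
\begin{proof}
Let $\nu=\sum\nu_\alpha\in V^\circ$, viewed in the Lie algebra. Each $\nu_\alpha$ lies in a rational $\mathfrak{sl}_2$-triple $(\nu_\alpha,h_\alpha,\nu_{-\alpha})$ with $\nu_{-\alpha}$ of weight $-\alpha$, and $h_\alpha$ is the coroot because $D$ is anisotropic modulo centre. If $h=\sum c_\alpha h_\alpha$ takes the value $2$ on~$\Delta$, then $(\nu,h,\sum c_\alpha\nu_{-\alpha})$ is a triple, too. So $Q$ is the canonical parabolic of $\gamma=\exp\nu$, the $Q$-class of $\gamma$ is dense in~$U$, and conjugation gives an isomorphism $U_\gamma\bs U\to\gamma U''$. On the other hand, $C\cap U$ is a single $Q$-class and cannot meet the invariant closed sets $\nu_\alpha=0$. Thus $C(F)$ is the disjoint union, over $Q(F)\bs G(F)$, of the conjugates of the preimage $U^\circ\subset U(F)$ of~$V^\circ$. The integral in Theorem~\ref{arthur} becomes
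\[
\int_{Q(F)\bs G(\A)^1}F(x,T)\sum_{\gamma\in U^\circ}f(x^{-1}\gamma x)\,dx.
\]

Since the $\nu_\alpha$ are non-zero rational vectors and $D(F)\bs D(\A)^1$ is compact, all $\alpha(H_Q(x))$ are bounded below on the support of the sum. So $x$ may be taken in a Siegel set depending only on~$f$. There, for sufficiently regular~$T$, we have $F(x,T)=1$ if and only if $H_Q(x)\le T$ (\cite[Lemma~6.4]{A-trI}, \cite[Lemma~2.1]{A-unip}). The domain of integration is now compact. As in \cite[\S4.2]{Ho}, the isomorphism $U_\gamma\bs U\to\gamma U''$ turns the sum over $U''(F)$ and the integral over $U(F)\bs U(\A)$ into an integral over~$U''(\A)$. We obtain
\[
\int_{H\le T}\Theta(H)\,dH,\qquad\text{where}\quad Z(f,\lambda)=\int_\af e^{-\langle\lambda,H\rangle}\Theta(H)\,dH,
\]
$\Theta(H)$ being the integral over the fibre $H_D(l)=H$.

In coordinates $t_\alpha$ positively proportional to $\alpha(H)$, the number $\Theta(H)$ is the value, on a fixed test function, of the tensor product of the distributions
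\[
\varphi\mapsto e^{-t_\alpha\dim_\R V_\alpha(F_\infty)}\sum_{0\ne\nu\in V_\alpha(F)}\varphi(e^{-t_\alpha}\nu).
\]
Each of them decreases rapidly, together with its derivative, as $t_\alpha\to-\infty$. By Poisson summation, its derivative is $O(e^{-t_\alpha})$ as $t_\alpha\to+\infty$. Hence $\mu=\hat\theta(\partial)\Theta$, a multiple of $\prod_\alpha(\partial/\partial t_\alpha)\Theta$, decreases exponentially, and $\Theta$ is the convolution of $\mu$ with the characteristic function of the dominant cone. So $Z(f,\lambda)$ converges where $\hat\theta(\lambda)^{-1}$ does, and $\tilde Z(f,\lambda)=\int e^{-\langle\lambda,H'\rangle}\mu(H')\,dH'$ is holomorphic near zero. Moreover,
\[
\int_{H\le T}\Theta(H)\,dH=\int_\af\mu(H')\vol\{H\text{ dominant},\ H\le T-H'\}\,dH'.
\]
The volume is polynomially bounded, and by \eqref{cube} it equals $\Omega(T-H')/|W|$ when $T-H'$ is dominant. Along a ray in the open chamber, the integral therefore differs by $o(1)$ from the polynomial $|W|^{-1}\int\mu(H')\Omega(T-H')\,dH'$. By Theorem~\ref{arthur}, this polynomial is~$J^T(f)$.
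\end{proof}

The formula of \cite[\S5.2]{Ho} is the value at $\lambda=0$ of an alternating sum over standard parabolics. Inserting the above integral for $\tilde Z$ into it and using \cite[Lemma~2.2]{A-inv} and~\eqref{cube}, one gets the same polynomial.

\subsection{Arthur's weight factors}

\begin{lemma}\label{weight}
In Theorem~\ref{woi} we have $\mathsf w_M(u)=\Omega_M(T_0+H(\bar u))$.
\end{lemma}
\begin{proof}
We first work over $\bar F$. For $b=tu\in Q$ with regular $t\in D$, define $n(b)\in U$ by $b=n(b)^{-1}tn(b)$. Let $\phi$ be a highest weight vector of weight~$\varpi$, and for $w\in\cW$ with Tits representative $\dot w$ put
\[
\phi_w(b)=\prod_{\beta>0,\ w\beta<0}\bigl(1-\beta(t)^{-1}\bigr)^{-\langle w^{-1}\varpi,\check\beta\rangle}\cdot n(b)^{-1}\dot w^{-1}\phi.
\]
We claim that the rational map $\phi_w$ is regular at each principal $u\in U$, with
\begin{equation}\label{phi}
\phi_w(u)=\pm(\varpi-w^{-1}\varpi)(\bar u)\,\phi.
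\end{equation}
This is clear for $w=1$. Let $w=w's$, where $s$ is the reflection in an absolute simple root $\beta$ and $w'$ is shorter than~$w$. The $\beta$-coordinate of $n(b)$ is $y=u_\beta/(1-\beta(t)^{-1})$. Let $g$ be the element with coordinate $1/y$ in the root group of~$-\beta$. A computation in $\mathrm{SL}_2$ gives
\[
\dot s\,n(b)=\check\beta(-1/y)\,n'g,\qquad n'\in U.
\]
Then $b'=gbg^{-1}=n'^{-1}s(t)n'$ lies in $Q$, and $n(b')=n'$. With $m=\langle w'^{-1}\varpi,\check\beta\rangle$ it follows that
\[
\phi_w(b)=(-u_\beta)^m\,g^{-1}\phi_{w'}(b').
\]
At principal unipotent elements, $g$ is regular and equal to~$1$. As $w'^{-1}\varpi-w^{-1}\varpi=m\beta$, the claim follows by induction.

Given a parabolic $P$ with Levi component $M$, choose $w\in W$ with $w^{-1}Qw\subset P$. Let $\lambda$ be a $P$-dominant $F$-rational character of $M$ and $\varpi=w\lambda$. The representation and $\phi$ can be taken over~$F$. The group $P$ acts on $\dot w^{-1}\phi$ by~$\lambda$. Therefore the roots of $M$ do not contribute to $\phi_w(b)$, and $n(b)$ may be replaced by its $N_1$-component, which remains regular at $b=au$ and equals $n_1$ there. For a product over $S$ of $\bK_v$-invariant norms, we have
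\[
\|n_1^{-1}\dot w^{-1}\phi\|=e^{-\langle\lambda,H_P(n_1)\rangle}\|\dot w^{-1}\phi\|,\qquad
\|\dot w^{-1}\phi\|=e^{-\langle w\lambda-\lambda,T_0\rangle}\|\phi\|.
\]
The quotient of $\beta(a)-\beta(a)^{-1}$ by $1-\beta(a)^{-1}$ tends to $2$, and $|2|_S=1$. Thus \eqref{phi} gives
\[
\mathsf w_P(\lambda,u)=\|\phi_w(u)\|\big/\|\dot w^{-1}\phi\|=e^{\langle w\lambda-\lambda,\,T_0+H(\bar u)\rangle}.
\]
The logarithms of both sides are linear in $\lambda$, so this holds for all~$\lambda$. The factor $e^{-\langle\lambda,T_0+H(\bar u)\rangle}$ is common to all $P$ and does not affect~$\mathsf w_M(u)$.
\end{proof}

\subsection{Arthur's coefficients}

Write $\lambda_\alpha=\langle\lambda,\omega_\alpha\rangle$ and define the entire function
\[
\Lambda_\chi(\lambda)=\prod_{\alpha\in\Delta}\lambda_\alpha\,L^S(1+\lambda_\alpha,\chi_\alpha).
\]

\begin{theorem}\label{coeff}
For every quasi-split group $G$,
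\[
A^G=\frac{\vol_D}{|W|}\sum_{\chi\in\fX^G}c^G(\chi)\,I_\chi^G,\qquad c^G(\chi)=\frac{(\Lambda_\chi(\partial)\Omega)(0)}{\Lambda_1(0)}.
\]
\end{theorem}
\begin{proof}
We have $V^\circ=\bar D(F)$, and the integrand of $Z(f,\lambda)$ is a smooth function of the image of $l$ in $\bar D(F)\bs\bar D(\A)$, invariant under the units outside~$S$. Fourier inversion on the compact quotient by the image of $D(\A)$ writes $Z(f,\lambda)$ as a sum over $\fX^G$ of Tate integrals. Their Euler products outside $S$ give
\[
\tilde Z(f,\lambda)=\vol_D\sum_\chi\frac{\Lambda_\chi(\lambda)}{\Lambda_1(0)}\int_{\bK_S}\int_{U(F_S)}f(k^{-1}uk)\chi(\bar u)e^{\langle\lambda,H(\bar u)\rangle}\,du\,dk.
\]
Here $\Lambda_1(0)^{-1}$, the inverse product of the residues of the functions $\zeta_{F_\alpha}^S$, is the factor that gives the norm-one idele class groups measure one. By Theorem~\ref{zeta}, $|W|J^{T_0}(f)$ is obtained on replacing $\Lambda_\chi(\lambda)e^{\langle\lambda,H(\bar u)\rangle}$ by $(\Lambda_\chi(\partial)\Omega)(T_0+H(\bar u))$.

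Fix $\chi$ and let $p=\Lambda_\chi/\Lambda_1(0)$. Put $p^M=c^M(\chi)$ if $\chi\in\fX^M$ and $p^M=0$ otherwise. The group $W$ acts trivially on $\fX^G$, because $x\mapsto w(x)x^{-1}$ lifts to a homomorphism $\bar D\to D$ over~$F$. Hence $p^M$ is independent of the choice of a Borel subgroup of $M$ and is $W$-invariant in~$M$. If $M$ is standard and $\alpha\notin\Delta^M$, then $\Omega^M$ is constant in the direction~$\omega_\alpha$. So the $\alpha$-factor of $p$ acts on $\Omega^M$ by its value at zero, which is $1$ for $\chi_\alpha=1$ and $0$ otherwise. Thus Lemma~\ref{split} applies and yields
\begin{multline*}
J^{T_0}(f)=\frac{\vol_D}{|W|}\sum_{M\in\cL}\sum_{\chi\in\fX^M}c^M(\chi)\\
\int_{\bK_S}\int_{U(F_S)}f(k^{-1}uk)\chi(\bar u)\,\Omega_M(T_0+H(\bar u))\,du\,dk.
\end{multline*}
For standard $M$ the integral is $J_M(I_\chi^M,f)$ by Lemma~\ref{weight}. The terms of this sum and those of \eqref{fine} depend only on the $W$-orbit of~$M$. By induction they agree for $M\ne G$, hence also for $M=G$.
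\end{proof}

\section{Stabilisation}

\subsection{The stable coefficients}

We begin with a uniform definition of $\xi_M$ as a class function on~$\Gamma$. Let $M$ be quasi-split with $r=r(M)>0$, and let $\sigma\in\Gamma$. Consider the Levi subgroups $N\supsetneq D$ of $M$ over the fixed field of~$\sigma$, and let $r_\sigma(N)$ be the semisimple rank over that field. Choose the basic invariants of the absolute Weyl group of~$N$, acting on the span of its roots, to be eigenvectors of~$\sigma$. Differentiation at a regular $\sigma$-fixed vector shows that their eigenvalues are those of $\sigma$ on that span. Since $\sigma$ permutes the simple roots in $r_\sigma(N)$ cycles, a given eigenvalue $\varepsilon$ occurs at most $r_\sigma(N)$ times. If it occurs exactly so often, for invariants of degrees $d_1,d_2,\dots$, put
\[
m_\varepsilon(N)=(d_1-1)(d_2-1)\cdots,
\]
and otherwise put $m_\varepsilon(N)=0$. As $\sigma$ acts rationally, $m_\varepsilon=m_{\bar\varepsilon}$. Now define
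\begin{equation}\label{xi}
\xi_M(\sigma)=\sum_\varepsilon\varepsilon\sum_{\{N_1,\dots,N_j\}}(-1)^{r-j}\frac{(j-1)!}{(r-1)!}\,m_\varepsilon(N_1)\cdots m_\varepsilon(N_j).
\end{equation}
The inner sum runs over the sets with $\sum_ir_\sigma(N_i)=r$ whose members lie in no common proper Levi $F$-subgroup of~$M$. The maps $\ell_k$ are additive and extend linearly to locally constant class functions. We define $b^G(S)$ by~\eqref{b}, so that $b^G(S)=\tau(G)$ for a torus.

\begin{theorem}\label{stab}
For every quasi-split group $G$ and $f\in C_c^\infty(G(F_S))$,
\[
A^G(f)=\sum_{G'}\iota(G,G')\,b^{G'}(S)\,I_1^{G'}(f'),
\]
where $G'$ runs over the classes of elliptic endoscopic data unramified outside~$S$.
\end{theorem}

The proof occupies the rest of this section. In the stable trace formula, the unipotent coefficients are encoded in stable distributions $SA^G_{\rm unip}$, defined recursively by $A^G_{\rm unip}(f)=\sum\iota(G,G')SA^{G'}_{\rm unip}(f')$, where $A^G_{\rm unip}$ comprises all unipotent classes (\cite{A-st}, \cite[VI.5]{MW}). Fix a finite place $v\in S$, and grade the invariant distributions with unipotent support by the dimension of the centraliser of the class at~$v$. We call the component of the lowest possible degree, $\dim D$, the principal part.

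\begin{cor}
The principal part of $SA^G_{\rm unip}$ is $b^G(S)I_1^G$.
\end{cor}
\begin{proof}
The grading is that by the degree of homogeneity of the normalised Shalika germs. Transfer respects it, since the transfer factors for normalised orbital integrals on the Lie algebra are invariant under multiplication by squares. The principal part of $A^G_{\rm unip}$ is~$A^G$, so the claim follows from Theorem~\ref{stab} by induction.
\end{proof}

\subsection{Endoscopic groups as points of a torus}

Fix $\chi\in\fX^G$ and a cocycle $z$ representing it. The maps $x\mapsto z_\sigma\sigma(x)$ descend under $\pi$ to a monomial linear action of $\Gamma$ on~$\C^n$, namely
\[
\rho_\chi=\bigoplus_{\alpha\in\Delta}\rho_\alpha,\qquad\rho_\alpha=\Ind_{F_\alpha}^F\chi_\alpha.
\]
Let $\Sigma$ be its fixed subspace and $I=\{\alpha\mid\chi_\alpha\ne1\}$. On $\Sigma$, the $y_i$ with $i\in\alpha\in I$ vanish, while for each $\alpha\notin I$ the $y_i$ with $i\in\alpha$ are non-zero multiples of one coordinate~$y_\alpha$.

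Let $x_0\in\T$ be the exponential of the barycentre of an alcove. It has trivial stabiliser in~$\cW$. As the above maps permute the alcoves, there is a unique $w_\sigma\in\cW$ with $z_\sigma w_\sigma\sigma(x_0)=x_0$. By uniqueness, $x\mapsto z_\sigma w_\sigma\sigma(x)$ is an action of $\Gamma$ on~$\T$. We call it, and its linear part $w_\sigma\sigma$ on~$\tf$, the \emph{twisted action}. Let $X$ be the component of $x_0$ in its fixed point set. The differential $d\pi_{x_0}$ is an isomorphism from $\tf$, with the twisted action, onto~$\rho_\chi$. Hence the finite map $\pi:X\to\Sigma$ is surjective. Let $d$ be its degree.

For $x\in X$, the set $\Phi_x$ is stable under the twisted action. None of its coroots is constant on~$X$, since $\Phi_{x_0}$ is empty. A generic real direction in $X$ therefore defines a stable system of positive roots in~$\Phi_x$. So $x$ and the $w_\sigma$ define an endoscopic datum $G_x$ with invariant~$\chi$, and the twisted action is the one belonging to a minimal Levi subgroup $D'$ of~$G_x$. In particular, $D'$ is independent of~$x$, and
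\begin{equation}\label{LD}
L_*(D')/L_*(D)=L_*(\rho_\chi)/\Lambda_1(0).
\end{equation}

A \emph{layer} of $X$ is a component of the intersection of $X$ with the kernels of some coroots, and a \emph{vertex} is a layer of dimension zero. For a layer~$Y$, we write $G_Y$ and $\kf_Y$ for $G_x$ and $\kf_x$ at a generic point $x\in Y$. Then $r(G_Y)$ is the codimension of~$Y$. The map $Y\mapsto G_Y$ is a bijection from the layers through a point $x$ onto the Levi subgroups of $G_x$ containing~$D'$, and $G_x$ is elliptic if and only if $x$ is a vertex.

\begin{lemma}\label{count}
For every function $\varphi$ on the set of classes of elliptic endoscopic data with invariant~$\chi$,
\[
\sum_{G'}\frac{\varphi(G')}{|\Out G'|}=\frac1{d\,|\cZ^\Gamma|}\sum_{x\ \mathrm{vertex}}|W^{G_x}|\,\varphi(G_x).
\]
\end{lemma}
\begin{proof}
In a datum with invariant $\chi$, the point $x$ can be chosen in its $\cZ$-coset so that the cocycle is~$z$, and this choice is unique up to~$\cZ^\Gamma$. Then $\pi(x)\in\Sigma$. Conversely, for $\pi(x)\in\Sigma$, the cocycle $z$ determines the Weyl elements of the datum modulo~$\cW_x$. Thus the classes of data are the $\cZ^\Gamma$-orbits in~$\Sigma$, and $\Out G'$ is the stabiliser.

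It remains to show that the local degree of $X\to\Sigma$ at $x$ is $|W^{G_x}|$, since the local degrees in each fibre add up to~$d$. Points of $X$ near $x$ have the form $x\exp a$ with $a\in\tf^\Gamma$ for the twisted action. Two of them have the same image if and only if they are $\cW_x$-conjugate. A generic $a$ has trivial stabiliser in $\cW_x$, so $wa\in\tf^\Gamma$ holds exactly for $w\in\cW_x^\Gamma=W^{G_x}$.
\end{proof}

\subsection{Volumes as intersection numbers}

From now on we normalise $dH$ so that the projection to $\af$ of the absolute coroot lattice has covolume one. This lattice is the character group of $(\T/\cZ)^\Gamma$, and it has index $|\cZ^\Gamma|$ in the character group $\bigoplus\mathbb Z\omega_\alpha$ of $\T^\Gamma$, where $\Gamma$ acts in the untwisted way. Theorem~\ref{coeff} depends only on the measure~$dx$, not on its factorisation. For Tamagawa measures we now have
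\begin{equation}\label{tam}
\vol_D=\tau(G).
\end{equation}
Indeed, we would have $\vol_D=\tau(D)$ for the lattice of characters of $\hat D^{\Gamma,0}/Z(\hat G)^{\Gamma,0}$. It contains ours with index $|\pi_0(Z(\hat G)^\Gamma)|/|\pi_0(\hat D^\Gamma)|$. This is $\tau(G)/\tau(D)$ by \cite[\S5]{Ko1}, because $\hat D/Z(\hat G)$ is induced and hence $\ker^1(F,Z(\hat G))=\ker^1(F,\hat D)$.

Let $\PP\supset\T$ be the toric variety of the fan of Weyl chambers. For a dominant character $\mu$ of~$\T$, let $\cO(\mu)$ be the line bundle whose sections are the Laurent polynomials with exponents in the convex hull of~$\cW\mu$. It is multiplicative in $\mu$ and ample for regular~$\mu$. The twisted action extends to $\PP$ and lifts, by the matrices $\rho_\chi(\sigma)$, to the bundle
\[
E=\bigoplus_{i=1}^n\cO(\omega_i).
\]
For $\sigma\in\Gamma$, let $X_\sigma\supset X$ be the component of $x_0$ in the fixed point set of $\sigma$ alone, and define its layers as above. Choose a smooth projective refinement of the fan for which all $X_\sigma$ are adapted. Then so are $X$ and all layers. Closures will be taken in the refined variety, to which we pull back our bundles. On $\bar X$, the bundles $\cO(\omega_i)$ with $i\in\alpha$ are isomorphic. Let $h_\alpha$ be their first Chern class, and let $\partial_\alpha$ be the derivative on $\af$ in the direction~$\omega_\alpha$.

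\begin{lemma}\label{degree}
For every power series $p$ in variables indexed by $\Delta$,
\[
\frac1{|W|}\Bigl(p(\partial)\prod_{\alpha\in I}\partial_\alpha\,\Omega\Bigr)(0)=\frac1{d\,|\cZ^\Gamma|}\int_{\bar X}p(h).
\]
\end{lemma}
\begin{proof}
For $J\subset\Delta$ and regular dominant $\mu\in\af$, let $\kappa_J(\mu)$ be the Lebesgue measure of the polytope
\[
\Pi_J(\mu)=\Bigl\{(n_\alpha)_{\alpha\notin J}\Bigm|n_\alpha\ge0,\ \sum n_\alpha\omega_\alpha\le\mu\Bigr\}.
\]
By \eqref{cube}, $\kappa_\emptyset=|\cZ^\Gamma|\,\Omega/|W|$. For $\alpha\notin J$, replacing $\mu$ by $\mu+t\omega_\alpha$ amounts to replacing the condition $n_\alpha\ge0$ by $n_\alpha\ge-t$. Hence $\partial_\alpha\kappa_J=\kappa_{J\cup\{\alpha\}}$. It therefore suffices to prove the polynomial identity
\[
\int_{\bar X}\exp\sum t_\alpha h_\alpha=d\,\kappa_I(\mu),\qquad\mu=\sum t_\alpha\omega_\alpha,
\]
and we may assume that $\mu$ is a regular dominant character of~$\T$. Then $\sum t_\alpha h_\alpha=c_1(\cO(\mu))$ on~$\bar X$.

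We have $\PP/\cW=\operatorname{Proj}\bigoplus_mR_m$ with $R_m=H^0(\PP,\cO(m\mu))^\cW$. By the projection formula, the integral is $d$ times the leading coefficient of the Hilbert function $\dim(R_m|_\Sigma)$ of the closure of~$\Sigma$. By triangularity, $R_m$ has a basis consisting of the monomials $\prod y_i^{\nu_i}$ with $\sum\nu_i\omega_i\le m\mu$. Such a monomial restricts to zero or to a non-zero multiple of $\prod_{\alpha\notin I}y_\alpha^{n_\alpha}$, where $n_\alpha=\sum_{i\in\alpha}\nu_i$. Averaging over $\Gamma$ shows that $(n_\alpha)\in\Pi_I(m\mu)$. Conversely, there is a constant $m_0$ such that every lattice point of $\Pi_I((m-m_0)\mu)$ occurs, as one sees by distributing $n_\alpha$ as evenly as possible among the~$\nu_i$. Thus $\dim(R_m|_\Sigma)\sim\kappa_I(\mu)\,m^{\dim\Sigma}$.
\end{proof}

\subsection{Localisation of Chern classes}

The derivative of $y_i$ along an invariant vector field is a section of~$\cO(\omega_i)$. So $d\pi$ extends to an equivariant bundle map $\tf\otimes\cO\to E$ on~$\PP$. Fix $\sigma\in\Gamma$. Over $\bar X_\sigma$, this map splits into maps $\tf_\varepsilon\otimes\cO\to E_\varepsilon$ between the eigenbundles of~$\sigma$, which are isomorphisms at~$x_0$. A layer $Y$ of $X_\sigma$ defines a quasi-split group $G_Y$ over the fixed field of~$\sigma$, whose semisimple rank over that field is the codimension of~$Y$.

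\begin{lemma}\label{chern}
On $\bar X_\sigma$ we have, for $k\ge1$,
\[
c_k(E_\varepsilon)=\sum_Ym_\varepsilon(G_Y)\,[\bar Y],
\]
where $Y$ runs over the layers of $X_\sigma$ of codimension~$k$.
\end{lemma}
\begin{proof}
We first find the kernel of $d\pi$ on the boundary. A point of $\bar X_\sigma$ is the limit of $x\lambda(t)$ as $t\to\infty$, where $x\in X_\sigma$ and $\lambda$ is a $\sigma$-fixed cocharacter. To compute the kernel we may conjugate by $\cW$ and take $\lambda$ dominant. Then $\omega_i$ generates $\cO(\omega_i)$ near the limit point. For $a\in\tf$, the function $\omega_i^{-1}\partial_ay_i$ tends to $(\omega_i^{-1}\partial_ay_i^\lambda)(x)$, where $y_i^\lambda$ is the sum over the orbit of $\omega_i$ under the stabiliser $\cW^\lambda$ of~$\lambda$. The $y_i^\lambda$ identify $\T/\cW^\lambda$ with an open subset of~$\C^n$. Hence the kernel is spanned by the roots in $\Phi_x$ orthogonal to~$\lambda$. It equals $\kf_Y$, where $Y$ is the smallest layer containing the curve $x\lambda(t)$, and the limit point lies in~$\bar Y$.

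If $k>\dim\tf_\varepsilon$, both sides of the assertion vanish. Otherwise choose a subspace $R\subset\tf_\varepsilon$ of codimension $k-1$ in general position with respect to the finitely many spaces~$(\kf_Y)_\varepsilon$. By the above, $R\otimes\cO\to E_\varepsilon$ fails to be injective exactly on the union of those $\bar Y$ for which $\dim(\kf_Y)_\varepsilon\ge k$. Since $\dim(\kf_Y)_\varepsilon\le\operatorname{codim}Y$, this locus has codimension at least~$k$. The scheme defined by the maximal minors therefore represents $c_k(E_\varepsilon)$ \cite[Example~14.4.1]{Fu}. Its components are the $\bar Y$ with $\dim(\kf_Y)_\varepsilon=\operatorname{codim}Y=k$.

We compute the multiplicity at a generic point $x$ of such a layer. Write $\tf=\mathfrak z\oplus\kf$, where $\kf=\kf_Y$ and $\mathfrak z$ is fixed by~$\cW_x$. Near $x$, the map $\pi$ is $\sigma$-equivariantly isomorphic to the product of the identity of $\mathfrak z$ and the map given by the basic invariants $p_j$ on~$\kf$. The space $R$ meets $\kf_\varepsilon$ in a line $\C a$ and projects onto~$\mathfrak z_\varepsilon$. So the ideal of minors is generated by the restrictions to $\kf^\sigma$ of the $k$ polynomials $\partial_ap_j$ belonging to the eigenvalue~$\varepsilon$. They are homogeneous of degrees $d_j-1$ on a space of dimension~$k$. Their only common zero is the origin, because the locus coincides with $Y$ near~$x$. By B\'ezout's theorem, the multiplicity is $\prod(d_j-1)=m_\varepsilon(G_Y)$.
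\end{proof}

For split $G$, $\chi=1$ and $k=n$, Lemmas \ref{degree} and~\ref{chern} say that the products of the exponents of the groups $G_x$ at the vertices add up to~$|W|$. This is the identity of \cite{DP} mentioned in the introduction.

\begin{lemma}\label{char}
For $k\ge1$ we have the identity of class functions with values in $H^{2k}(\bar X,\C)$
\[
\sum_{\alpha\in\Delta}\tr\rho_\alpha\cdot\frac{h_\alpha^k}{k!}=\sum_Y\xi_{G_Y}\,[\bar Y],
\]
where $Y$ runs over the layers of $X$ of codimension~$k$.
\end{lemma}
\begin{proof}
On $\bar X$, the bundle $E$ is the sum over $\alpha$ of the tensor products of $\rho_\alpha$ with a line bundle of class~$h_\alpha$. So the value of the left-hand side at $\sigma$ is the restriction of $\sum_\varepsilon\varepsilon\ch_k(E_\varepsilon)$ to~$\bar X$. Now $\log c(E_\varepsilon)=\sum_k(-1)^{k-1}(k-1)!\ch_k(E_\varepsilon)$, and the class of a proper layer has square zero by Lemma~\ref{tori}. Thus Lemma~\ref{chern} gives
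\[
\ch_k(E_\varepsilon)=\sum_{\{Y_1,\dots,Y_j\}}(-1)^{k-j}\frac{(j-1)!}{(k-1)!}\prod_{i=1}^jm_\varepsilon(G_{Y_i})[\bar Y_i],
\]
summed over the sets of proper layers of $X_\sigma$ with total codimension~$k$. By Lemma~\ref{tori}, the restriction of $\prod[\bar Y_i]$ to $\bar X$ is the sum of the classes of those components $Y$ of $X\cap\bigcap Y_i$ which have codimension $k$ in~$X$. Given such a layer~$Y$, the layers $Y_i\supset Y$ correspond to the Levi subgroups $N_i$ of $G_Y$ over the fixed field of~$\sigma$. Moreover, $Y$ is a component of $X\cap\bigcap Y_i$ if and only if no proper Levi $F$-subgroup of $G_Y$ contains all~$N_i$. The coefficient of $[\bar Y]$ is therefore~\eqref{xi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
By the definition of $L_*$ and $\ell_k$,
\[
\Lambda_\chi(\lambda)=L_*(\rho_\chi)\prod_{\alpha\in I}\lambda_\alpha\cdot\exp\sum_{\alpha,k}\ell_k(\rho_\alpha)\frac{\lambda_\alpha^k}{k!}.
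\]
We use Lemma~\ref{degree} and then apply the linear forms $\ell_k$ to Lemma~\ref{char}. This gives
\[
\frac{(\Lambda_\chi(\partial)\Omega)(0)}{|W|}=\frac{L_*(\rho_\chi)}{d\,|\cZ^\Gamma|}\int_{\bar X}\exp\sum_{Y\ne X}\ell_{r(G_Y)}(\xi_{G_Y})[\bar Y].
\]
By Lemma~\ref{tori}, the integral is a sum over the vertices $x$ and over the sets of layers meeting transversally in the isolated point~$x$. These sets correspond to the sets of Levi subgroups in \eqref{b} for the group~$G_x$. Hence the integral equals $\sum_x|W^{G_x}|\,b^{G_x}(S)/\tau(G_x)$. By Lemma~\ref{count}, \eqref{LD} and~\eqref{tam}, the coefficient of $I_\chi^G$ in Theorem~\ref{coeff} is
\[
\frac{\tau(G)}{|W|}c^G(\chi)=\frac{L_*(D')}{L_*(D)}\sum_{G'}\iota(G,G')\,b^{G'}(S),
\]
summed over the elliptic data with invariant~$\chi$. Replacing $x$ by $x^{-1}$ inverts the invariant and changes neither $G'$ nor $\Out G'$, so $I^G_{\chi^{-1}}$ has the same coefficient. It remains to sum over $\chi$ and to apply Theorem~\ref{LS}.
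\end{proof}

\section{Examples}

\subsection{The representations $\xi_M$}

\begin{theorem}\label{table}
The class function $\xi_M$ is the character of the Artin representation described in the introduction.
\end{theorem}
\begin{proof}
Take $z=1$, so that $X=\T^\Gamma$ and $d=|W|$. We integrate Lemma~\ref{char} for $k=r(G)$, use Lemma~\ref{degree} and divide by~$|\cZ^\Gamma|$. This yields
\begin{equation}\label{rec}
\sum_{\alpha\in\Delta}\Omega(\omega_\alpha)\Ind_{F_\alpha}^F1=\sum_x\xi_{G_x},
\end{equation}
where $x$ runs over the vertices modulo~$\cZ^\Gamma$. The term with $x=1$ is~$\xi_G$, and all other $G_x$ have fewer roots. If the adjoint group is not $F$-simple, then the left-hand side vanishes and no $G_x$ has an $F$-simple adjoint group, whence $\xi_G=0$ by induction. Restriction of scalars preserves the volumes and the vertices, and it replaces each $G_x$, up to centre, by its restriction of scalars. So it induces~$\xi_G$, again by induction.

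It remains to evaluate \eqref{rec} for absolutely simple groups. We name them by the type of the dual root system. The results are as follows, where the last column lists the vertices $x\ne1$ with $F$-simple~$G_x$, read off from the extended Dynkin diagrams.
\[
\begin{array}{l|l|l}
\text{type}&\text{left-hand side of \eqref{rec}}&\text{other simple }G_x\\\hline
A_n&1&\\
C_n&2^{n-2}(n+1)&\\
D_n&2^{n-2}(n-3)+1&\\
B_n&2^{n-1}(n-1)+1&D_n\\
{}^2A_{2n-1}&2^{n-2}(n+1+(n-1)\eta)&\\
{}^2A_{2n}&2^{n-1}(n+1)(1+\eta)&{}^2A_{2n-1}\\
{}^2D_{n+1}&2^{n-1}(n-1)+1+\eta&D_n\\
G_2&12&2\times A_2\\
{}^3D_4,\ {}^6D_4&12+3\eta&2\times A_2\\
F_4&310&3\times B_4\\
{}^2E_6&310+62\eta&3\times{}^2D_5\\
E_6&308&\\
E_7&10500&36\times A_7\\
E_8&2122518&135\times D_8,\ 1920\times A_8
\end{array}
\]

In type $A_n$ the polytopes are the hypersimplices, whose volumes are the Eulerian numbers divided by~$n!$ and add up to one. In the other classical types we meet
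\[
P_k=\Bigl\{t\in[-1,1]^n\Bigm|\sum|t_i|\le k\Bigr\},\qquad\vol P_k+\vol P_{n-k}=2^n.
\]
For $C_n$, ${}^2A_{2n-1}$ and ${}^2A_{2n}$, the polytopes are $P_1,\dots,P_n$. For $B_n$ and ${}^2D_{n+1}$, they are $P_1,\dots,P_{n-1}$ and a unit cube. For $D_n$, they are $P_1,\dots,P_{n-2}$ and two half-cubes of volume $1-2^{n-1}/n!$, and $\vol P_1=2^n/n!$. The lattice has index two in $\mathbb Z^n$ for $C_n$, $D_n$ and ${}^2A_{2n-1}$, and it is $\mathbb Z^n$ otherwise. This gives the first seven rows.

For a split group of rank $r$, decomposition into pyramids over the facets gives
\[
\Omega(\mu)=\frac1r\sum_{j=1}^r[W:W^{M_j}]\,\mu^{(j)}\,\Omega^{M_j}(\mu),
\]
where $M_j$ is the $j$-th maximal standard Levi subgroup and $\mu^{(j)}$ the coefficient of the $j$-th simple coroot in~$\mu$. Starting from the classical types, one finds the following values at the $\omega_i$, in Bourbaki's numbering.
\[
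\begin{array}{lrl}
G_2:&\Omega={}&3,\ 9\\
F_4:&\Omega={}&16,\ 232,\ 58,\ 4\\
E_6:&6!\,\Omega={}&360,\ 2808,\ 21636,\ 174960,\ 21636,\ 360\\
E_7:&7!\,\Omega={}&21312,\ 322560,\ 2684592,\ 41113728,\ 8166384,\ 606528,\ 4896\\
E_8:&8!\,\Omega={}&10316160,\ 259113600,\ 2635562880,\ 66312501120,\\
&&14423512320,\ 1855716480,\ 82874880,\ 328320
\end{array}
\]
The triality forms and ${}^2E_6$ have the polytopes of $G_2$ and~$F_4$, with $F_\alpha\ne F$ for those of volume $3$ and for those of volumes $58$ and~$4$, respectively. This gives the remaining rows. Subtracting the contributions of the last column, we obtain the table in the introduction.
\end{proof}

Formula \eqref{xi} involves only the reflection group $\cW$ with its Galois action. Hence so does $b^G(S)/\tau(G)$. In particular, $\mathrm{Sp}_{2n}$ and $\mathrm{Spin}_{2n+1}$ have the same stable coefficient, as non-standard endoscopy leads one to expect, although the left-hand sides of \eqref{rec} differ for~$n\ge3$.

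\subsection{Groups of small rank}

Put $\gamma_k=\ell_k(1)$. For $G=\mathrm{SL}_2$ we have $b^G(S)=\frac12\gamma_1$ and
\[
A^G=\frac{\gamma_1}2I_1^G+\frac12\sum_{\chi\ne1}\frac{L^S(1,\chi)}{L_*(1)}I_\chi^G,
\]
where the terms with quadratic $\chi$ come from the elliptic tori, as in~\cite{LL}.

For the quasi-split group $\mathrm{SU}_3$, the coefficient of $I_1^G$ in $A^G$ is $\gamma_1+\ell_1(\eta)$. The endoscopic group $\mathrm U_2$ accounts for $\frac12\gamma_1$, and
\[
b^G(S)=\tfrac12\gamma_1+\ell_1(\eta).
\]
Thus the stable coefficient is not simply the term with $\chi=1$ in Theorem~\ref{coeff}.

If $G$ is split of semisimple rank two with a Weyl group of order~$2m$, then
\[
b^G(S)=\frac{\tau(G)}{2m}\left(\binom m2\gamma_1^2+\binom{m-1}2\gamma_2\right).
\]
For $G_2$, Theorem~\ref{coeff} gives $A^G=(2\gamma_1^2+\gamma_2)I_1^G$, and Theorem~\ref{stab} is the decomposition
\[
2\gamma_1^2+\gamma_2=\Bigl(\frac54\gamma_1^2+\frac56\gamma_2\Bigr)+\Bigl(\frac12\gamma_1^2+\frac16\gamma_2\Bigr)+\frac14\gamma_1^2
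\]
into the contributions of $G_2$, $\mathrm{PGL}_3$ and~$\mathrm{SO}_4$.

\end{document}
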